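\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large Spectral Meromorphic Operators and the Cauchy Theorem}

\vspace{1cm}

Let $L$ be an ordinary differential operator of order $n\geq 2$ with meromorphic coefficients, and let $X=\{x_j\}$ be the set of its real poles. It is called {\bf spectral meromorphic} if all its eigenfunctions are meromorphic at these points. The algebraic operators of rank one have this property. The theorem of Grinevich and Novikov \cite{GN} attaches an indefinite inner product to every symmetric operator of the latter class. Under a completeness hypothesis, it also describes the spectrum and the negative squares in terms of the Riemann surface. We derive this theorem from a single inversion formula, which also makes the hypothesis unnecessary.

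The spaces below consist of functions which are $C^\infty$ on $\mathbb R\setminus X$ and meromorphic near every $x_j$. A {\bf cutoff} is a real smooth function which is constant near every $x_j$. Put $f^\#(x)=\overline{f(\bar x)}$ and
\begin{equation}\label{ip}
\langle f,h\rangle=\int f\,h^\#\,dx ,
\end{equation}
where the path follows the real line and goes round the poles along small semicircles. We use this product on two subspaces of a space $F$. On the subspace $F_c$ of compactly supported functions we integrate over the whole line. If $F$ is invariant under the shift by $T$, we also have the subspaces $F_\kappa=\{f\in F: f(x+T)=\kappa f(x)\}$, $|\kappa|=1$, and there we integrate over a period. The following count is stated in \cite{GN}; we give a proof.

\begin{lem}
Let $F$ be closed under multiplication by cutoffs, and let no product $fh^\#$ with $f,h\in F$ have a residue. Let the principal parts at $x_j$ form a finite-dimensional space $R_j$. Then \eqref{ip} is a Hermitian form, independent of the path, with exactly $\sum\dim R_j$ negative squares. The sum is over all poles for $F_c$ and over one period for $F_\kappa$.
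\end{lem}

The first claim holds because there are no residues. The form is positive on functions without poles, so there are at most $\sum\dim R_j$ negative squares. Now lift $R_j$ to a space $V\subset F$ of the same dimension, supported near $x_j$. If a cutoff $0\leq\chi\leq1$ equals $1$ near $x_j$ and vanishes for $|x-x_j|>\epsilon$, then
$$\langle\chi f,\chi f\rangle\leq\langle f,f\rangle-\int_{|x-x_j|>\epsilon}|f|^2dx .$$
For each nonzero $f\in V$ the right side decreases to $-\infty$ as $\epsilon\to0$. The unit sphere of $V$ is compact, so $\chi V$ is negative definite for small $\epsilon$. These spaces are orthogonal for different poles, and the lemma follows.

\medskip

An algebraic operator is given by a compact Riemann surface $\Gamma$ of genus $g$, a point $P$ with local parameter $1/\lambda$, a divisor $D$ of degree $g$, and a meromorphic function $\alpha=(-i\lambda)^n+\ldots$ whose only pole is $P$. We impose the {\bf SA requirement}: {\it there is an antiholomorphic involution $\tau$ with $\tau P=P$, $\lambda\circ\tau=-\bar\lambda$ and $D+\tau D\sim K+2P$, where $K$ is the canonical class.} The eigenvalue is taken to be real, $\alpha\circ\tau=\bar\alpha$, as is implicit in \cite{GN}.

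The quasimomentum differential $dp$ has real periods and no poles outside $P$, and $p=-i\lambda+O(1/\lambda)$ near $P$. The function $p_I=\Im p$ is single-valued. The {\bf canonical contour} $C_0=\{p_I=0\}\subset\Gamma\setminus P$ is oriented by $dp>0$, that is, as the boundary of $\{p_I>0\}$. It may cross itself. The {\bf spectral measure} $\Omega$ is the differential with divisor $D+\tau D-2P$ such that $\Omega/dp\to1$ at $P$. By uniqueness, $\tau^*dp=\overline{dp}$ and $\tau^*\Omega=\bar\Omega$. Hence $\tau$ preserves $C_0$ and its orientation.

Fix a real polynomial $q$; it will carry the time dependence, and initially $q=0$. The Baker-Akhiezer function $\psi_z(x)=\psi(z,x)$ is the unique function, meromorphic in $z\in\Gamma\setminus P$ with divisor $\geq-D$, such that
$$\psi=e^{ipx+iq(p)}(1+O(1/p))\quad\text{near }P.$$
It defines the operator $L=(-i\partial_x)^n+\ldots$ by $L\psi=\alpha\psi$.

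Passing to an equivalent divisor multiplies $\psi$ by a rational function $r(z)$ and divides $\Omega$ by $r\cdot\overline{r\circ\tau}$. This changes neither $L$ nor the sign of $\Omega/dp$ along the fixed ovals of $\tau$. So we choose $D$, not necessarily effective, away from $C_0\cup P$. (The degree zero divisors supported in a nonempty open set give an open subgroup of the Jacobian, hence all of it.)

We use the following standard properties of this construction \cite{K}.

{\bf A.} The poles of $L$ are the zeros of $\vartheta(x)=\theta(Ux+W)$, and
$$\psi(z,x)=c(z)\,e^{ip(z)x}\,\theta(\mathcal A(z)+Ux+W)/\vartheta(x).$$
Here $\theta$ is the Riemann theta function, $\mathcal A$ is the Abel map based at $P$, $c$ and $W$ do not depend on $x$, and $\vartheta\not\equiv0$ for every $W$ \cite[\S8]{SW}. We take $a$-cycles with $\tau a=-a$. Then $dp$ has zero $a$-periods, and $2\pi U$ is the real vector of its $b$-periods. So $\vartheta\psi$ is bounded on $C_0\times\mathbb R$. If $L$ has period $T$, then so does $\vartheta$, and $\psi_z(x+T)=e^{ip(z)T}\psi_z(x)$.

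{\bf B.} The functions $\psi_z$ with $\alpha(z)=E$ form a basis of solutions of $Lu=Eu$. At multiple roots one adds the derivatives in $z$, and at points of $D$ one drops the factor $c(z)$.

{\bf C.} The Gelfand-Dikii flow $\dot L=[L,A]$, $A=\sum c_m(L^{m/n})_+$, keeps $\Gamma,P,D,\alpha$ fixed and replaces $q$ by $q+tq_A$. Here $q_A(p)$ is the polynomial part of $i\sum c_m\alpha^{m/n}$.

\medskip

Let $R_j$ be the span of the principal parts at $x_j$ of all eigenfunctions of $L$. It is finite-dimensional by A and B. Put
$$F^L=\{f:\ \res_{x_j}f\psi_z^\#=0\ \text{ for all } j \text{ and } z\}.$$
Part I below shows that this is the space of \cite{GN}: it is the largest space containing the eigenfunctions in which the products $fh^\#$ have no residues, and its principal parts are the $R_j$.

{\bf Boundedness and convergence refer to $\vartheta f$.} Thus $f$ is bounded if $\vartheta f$ is bounded on $\mathbb R$, and $f_m\to f$ if $\vartheta f_m\to\vartheta f$ locally uniformly on $\mathbb R$ with all derivatives. Laurent coefficients are continuous under this convergence. So is the integral \eqref{ip} taken above the poles, since near $x_j$ it is given by a distribution $(x-x_j+i0)^{-N}$. A number $E$ lies outside the {\bf spectrum} if $(L-E)u=f$ has exactly one bounded solution $u\in F^L$ for every $f\in F^L_c$.

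Let $S$ be the space of smooth functions on $C_0$ which are $O(|p|^{-N})$ at $P$ for all $N$. For $f\in F^L_c$ and $\phi,\phi'\in S$ put
$$\hat f(z)=\langle f,\psi_{\tau z}\rangle,\qquad
\Psi\phi=\frac1{2\pi}\int_{C_0}\phi(z)\psi_z\,\Omega,$$
$$[\phi,\phi']=\frac1{2\pi}\int_{C_0}\phi(z)\overline{\phi'(\tau z)}\,\Omega .$$
The integral $\Psi\phi$ converges in our sense, because $\partial_x^m(\vartheta\psi)=O(|p|^m)$ on $C_0$ near $P$. The form $[\ ,\ ]$ is Hermitian, and multiplication by $\alpha$ is symmetric for it.

For periodic $L$ put $Z_\kappa=\{z:e^{ip(z)T}=\kappa\}$. This is a $\tau$-invariant subset of $C_0$. A point $z=\tau z$ of it is {\bf negative} if $\Omega/dp<0$ there. As in the proof in \cite{GN}, a pair $z\neq\tau z$ counts as one positive and one negative point. For finitely many exceptional $\kappa$ some points of $Z_\kappa$ merge at a zero of $dp$; the points are then counted at any nearby value of $\kappa$.

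\begin{thm}
Let $L$ be an algebraic operator satisfying the SA requirement.

I. The space $F^L$ contains all eigenfunctions of $L$, its principal parts at $x_j$ form the space $R_j$, and its products $fh^\#$ have no residues. The inner product on $F^L_c$ and $F^L_\kappa$ is well-defined. Each real pole gives $\dim R_j\geq1$ negative squares, so the product is indefinite if $L$ is singular. The operator is self-adjoint: it maps these spaces into themselves, and $\langle Lf,h\rangle=\langle f,Lh\rangle$.

II. a) The spectrum of $L$ is $\alpha(C_0)$.

b) Every $f\in F^L_c$ equals $\Psi\phi$ for exactly one $\phi\in S$, namely $\phi=\hat f$. We have $\langle f,h\rangle=[\hat f,\hat h]$ and $\widehat{Lf}=\alpha\hat f$. No nonzero element of $S$ is orthogonal to all $\hat f$.

c) For periodic $L$, the number of negative squares in $F^L_\kappa$ equals the number of negative points in $Z_\kappa$.

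d) This number is conserved by every Gelfand-Dikii flow $\dot L=[L,A]$ along which $L$ remains symmetric.
\end{thm}

The proof in \cite{GN} relies on the adjoint equation for the dual Baker-Akhiezer function, on the two-point Cauchy kernel of Grinevich and Orlov \cite{GO}, and on a study of the divisor as it crosses $C_0$. All three, together with the completeness hypothesis, are replaced here by the next lemma.

\begin{lem}
If $f\in F^L_c$, then $\hat f\in S$ and $f=\Psi\hat f$.
\end{lem}

To prove it, fix a real $x\notin X$ and write $\hat f(z)\psi_z(x)=G_+(z)+G_-(z)$, where
$$G_+=\psi_z(x)\int_{-\infty}^x f\psi^\#_{\tau z}\,dy,\qquad
G_-=\psi_z(x)\int_x^{\infty} f\psi^\#_{\tau z}\,dy .$$
The differentials $G_\pm\Omega$ are holomorphic on $\Gamma\setminus P$, by the choice of $\Omega$. Near $P$ we have
$$\psi_z(x)f(y)\psi^\#_{\tau z}(y)=e^{ip(x-y)}b(y,p),\qquad b=f(y)(1+O(1/p)).$$
On any fixed path avoiding the poles, each $y$-derivative of $b$ stays bounded as $p\to\infty$.

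By the definition of $F^L$, {\bf we may choose the side on which to pass the poles separately for each $z$}. We pass below them if $\Re p\geq0$ and above them if $\Re p<0$, along fixed small semicircles. Then
$$|e^{ip(x-y)}|=\exp\bigl(\Re p\,\Im y-\Im p\,(x-\Re y)\bigr)\leq1$$
on the path for $G_\pm$ whenever $\pm\Im p\geq0$. Two integrations by parts give
$$G_\pm=\pm\frac{if(x)}{p}+O(p^{-2}),\qquad \pm\Im p\geq0 .$$
For $\hat f$ itself there are no boundary terms, so on $C_0$ we can integrate by parts any number of times. This gives $\hat f\in S$.

Now apply the Cauchy theorem to $G_\pm\Omega$ in the domain $\{\pm p_I>0\}$ with the neighborhood $|p|>\rho$ of $P$ removed. Its boundary consists of a part of $C_0$ and a half-circle $|p|=\rho$. As $\rho\to\infty$, the asymptotics on the half-circle shows that the integral of $G_\pm\Omega$ over this part of $C_0$ tends to $\pi f(x)$, for both signs. Adding the two limits proves the lemma.

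\medskip

Contour integration is the classical way to obtain eigenfunction expansions. For regular finite-gap operators see Krichever \cite{K2}; the corresponding $\delta$-function relation is also sketched in \cite{GN1}. For singular periodic operators of order two with smooth $C_0$, the formula of Lemma 2 is proved in \cite{GN2}, where the poles are first removed by Darboux-Crum transformations. The choice of side made above replaces that reduction and works for every order. For later work on spectral meromorphic operators see \cite{GN3,GN4}.

\medskip

{\bf Proof of Part I.} Take Laurent coefficients under the integral sign in $f=\Psi\hat f$. We see that the principal part of $f$ at $x_j$ lies in $R_j$, and that $\res fh^\#=0$ for $h\in F^L$, because both statements hold for every $\psi_z$. A cutoff extends them to all $f\in F^L$. Since $\langle\psi_z,h\rangle=\overline{\hat h(\tau z)}$, we get in the same way
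\begin{equation}\label{par}
\langle\Psi\phi,h\rangle=[\phi,\hat h],\qquad \phi\in S,\ h\in F^L_c .
\end{equation}

We have $Lf=\Psi(\alpha\hat f)$. So $\langle Lf,h\rangle=[\alpha\hat f,\hat h]$ is a Hermitian form on $C_0^\infty(\mathbb R\setminus X)$, which means that $L$ is formally symmetric. By the Lagrange identity,
\begin{equation}\label{lag}
(Lf)h^\#-f(Lh)^\#=\partial_x Q(f,h^\#),
\end{equation}
where $Q$ is a bilinear differential expression with meromorphic coefficients. A derivative has no residue, so for every meromorphic germ $f$
$$\res\,(Lf)\psi_z^\#=\overline{\alpha(z)}\,\res f\psi_z^\# .$$
Hence $L$ preserves $F^L$. If $Lf=Ef$, then $\res f\psi_z^\#$ vanishes for $\overline{\alpha(z)}\neq E$, and by continuity for all $z$. So the eigenfunctions lie in $F^L$. Integrating \eqref{lag} over the line or over a period gives $\langle Lf,h\rangle=\langle f,Lh\rangle$.

Lemma 1 now applies, and it remains to check that $R_j\neq0$. Otherwise the germs of $F^L$ at $x_j$ would be exactly the holomorphic germs. Then $L1,Lx,\ldots,Lx^n$ would be holomorphic at $x_j$, and $L$ would have no pole there.

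\medskip

{\bf Proof of Part II.} a) For $z\in C_0$ the eigenfunction $\psi_z$ is bounded, so $\alpha(z)$ lies in the spectrum. Let $E\notin\alpha(C_0)$ and $Lu=Eu$. By A and B, $\vartheta u$ is a finite sum of terms $x^me^{sx}Q_{m,s}(x)$ with real $s\neq0$ and continuous quasiperiodic $Q_{m,s}$. A nonzero quasiperiodic function does not tend to zero at either end of the line. Looking at the fastest growing term, we see that $u$ is unbounded unless $u=0$. This gives uniqueness.

For existence, let $f=\Psi\phi\in F^L_c$ with $\phi\in S$. The function
\begin{equation}\label{resolv}
u=\Psi\Bigl(\frac{\phi}{\alpha-E}\Bigr)
\end{equation}
is bounded and solves $(L-E)u=f$ outside $X$. Variation of constants expresses it through eigenfunctions and integrals $\int fv^\#dx$ with $Lv=\bar Ev$. These integrals contain no logarithms by Part I. So $u$ continues meromorphically to $x_j$ from each side, and the two continuations agree because $\vartheta u$ is smooth. It inherits the residue conditions from the $\psi_z$. Thus $u\in F^L$.

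b) By Lemma 2 and \eqref{par}, we only have to show that $\Psi\phi=0$ implies $\phi=0$. In this case \eqref{resolv} vanishes for all $E\notin\alpha(C_0)$, by a). As a function of $E$, it is an integral of Cauchy type. Its jump at a generic point $E$ of $\alpha(C_0)$ is
$$\sum_{z\in C_0,\ \alpha(z)=E}\pm\, i\,\phi(z)\,\frac{\Omega}{d\alpha}(z)\,\psi_z .$$
These $\psi_z$ are linearly independent by B, so $\phi=0$.

c) By Lemma 1 the number of negative squares does not depend on $\kappa$, so we may assume that $\kappa$ is not exceptional. We pass from the line to the period by Gelfand's summation \cite{G}. Let $f\in F^L_\kappa$ and $h=\chi f$, where $\chi$ is a compactly supported cutoff with $\sum_m\chi(x+mT)=1$. Put $w=\Omega/(T\,dp)$. In the variable $s=Tp$, Lemma 2 reads
$$h(x+mT)=\frac1{2\pi}\int_0^{2\pi}e^{ims}H(e^{is})\,ds,\qquad
H(\zeta)=\sum_{z\in Z_\zeta}w(z)\hat h(z)\psi_z(x).$$
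The function $H$ is integrable, and it is continuous outside the exceptional values. There it therefore equals its finite Fourier series $\sum_m h(x+mT)\zeta^{-m}$. At $\zeta=\kappa$ this sum is $f(x)$. For $z\in Z_\kappa$ the function $f\psi^\#_{\tau z}$ is periodic, so $\hat h(z)$ is the product $\langle f,\psi_{\tau z}\rangle$ in $F^L_\kappa$. We obtain the expansion
\begin{equation}\label{exp}
f=\sum_{z\in Z_\kappa}w(z)\,\langle f,\psi_{\tau z}\rangle\,\psi_z ,
\end{equation}
which converges in our sense because $\hat h\in S$.

Take $f=\psi_{z'}$ with $z'\in Z_\kappa$. Since $L$ is symmetric, only the terms with $\alpha(z)=\alpha(z')$ survive, and B gives
\begin{equation}\label{gram}
\langle\psi_{z'},\psi_{\tau z}\rangle=\delta_{zz'}\,T\,\frac{dp}{\Omega}(z).
\end{equation}
So the Gram matrix of the $\psi_z$ is block diagonal. A point $z=\tau z$ gives one square, with the sign of $\Omega/dp$. A pair $z\neq\tau z$ gives a nondegenerate $2\times2$ block with zero diagonal, that is, one square of each sign. By \eqref{exp} the span of the $\psi_z$ is dense. A finite negative definite Gram matrix stays negative definite under small perturbations, so this span has as many negative squares as $F^L_\kappa$.

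d) Since $L$ remains symmetric, taking adjoints in $\dot L=[L,A]$ allows us to replace $A$ by its skew-symmetric part. Then the $c_m$ are imaginary and $q_A$ is real. By C, statement c) applies at every time $t$ with the same $Z_\kappa$, $dp$ and $\Omega$, because none of them involves $q$. The theorem is proved.

\medskip

{\bf Example} (compare \cite{GN1}). Let $L=-\partial_x^2+2\wp(x)$ with real period $T=2\omega$. There is one pole per period, with principal part $1/x$, and hence one negative square. At a point $z=\tau z$ with $\alpha(z)=E$, the function $|\psi_z|^2$ is a positive multiple of $E+\wp(x)$. By \eqref{gram}, $\Omega/dp$ has the sign of $E-\zeta(\omega)/\omega$, where $\zeta$ is the Weierstrass function. For a rectangular lattice this sign is negative exactly over the finite band. For a rhombic lattice $C_0$ contains pairs $z\neq\tau z$. For their multipliers $\kappa$ the only negative square comes from such a pair, so the pairs cannot be left out of the count.

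\medskip

{\bf Abstract:}

We give a short proof of the Grinevich-Novikov theorem on symmetric algebraic rank one operators with real poles. The integral defining the Baker-Akhiezer transform may pass a pole on either side. Choosing the side by the sign of the real part of the quasimomentum, we obtain the inversion formula directly from the Cauchy theorem. The indefinite inner product, self-adjointness, the spectrum, the number of negative squares and its conservation by the Gelfand-Dikii flows are derived from this formula. Completeness of the Baker-Akhiezer functions, assumed in the original theorem, is proved along the way for operators of every order.

\end{document}
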